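\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Sb}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Attractors for boundary maps]{A short proof of the attractor theorem for boundary maps of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katok and Ugarcovici showed that the natural extension of a generalized Bowen-Series map with the short cycle property has a global attractor with finite rectangular structure, which almost every orbit enters in finite time. We give a short, self-contained proof. The trapping region, its case analysis and the trigonometric estimates of the original argument are replaced by one identity for M\"obius transformations and the fact that the attractor has finitely many vertical sides. The proof also determines exactly which orbits never enter the attractor.
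\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a cocompact torsion-free Fuchsian group acting on the unit disk $\D$, and let $g\ge2$ be the genus of $\G\backslash\D$. A \emph{boundary map} acts on $\Sb=\partial\D$ piecewise by generators of $\G$. Applying the generator selected by $y$ to both entries of a pair $(x,y)$ gives its \emph{natural extension}, a map of the space of oriented geodesics
\[
X=\Sb\times\Sb\setminus\Delta,\qquad \Delta=\{(x,x)\mid x\in\Sb\}.
\]
One of Zagier's criteria for a good reduction algorithm (see \cite[\S1]{KU17}) is that this map have an attractor with \emph{finite rectangular structure}, that is, one bounded by non-decreasing step functions with finitely many steps. Katok and Ugarcovici constructed such attractors for the modular group in \cite{KU10} and for surface groups in \cite{KU17}. We give a short proof of the main theorem of the latter paper.

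We work in the setting of \cite{KU17}. Put $N=8g-4$ and read all indices modulo $N$. The group has as its fundamental domain the regular right-angled $N$-gon $\F$ of Adler and Flatto \cite{AF}, centered at the origin; other surface groups are covered in Remark~\ref{rem:general}. The vertices $V_1,\dots,V_N$ are listed counterclockwise, and side $i$ joins $V_i$ to $V_{i+1}$. Define an involution $\sigma$ by $\sigma(i)=4g-i$ for odd $i$ and $\sigma(i)=2-i$ for even $i$, and let $\rho(i)=\sigma(i)+1$. The generator $T_i$ carries side $i$ onto side $\sigma(i)$, and
\begin{equation}\label{eq:rel}
T_iV_i=V_{\rho(i)},\qquad T_i^{-1}=T_{\sigma(i)},\qquad
T_{\rho^3(i)}T_{\rho^2(i)}T_{\rho(i)}T_i=\mathrm{Id}.
\end{equation}
Side $i$ extends to a geodesic from $P_i\in\Sb$ to $Q_{i+1}\in\Sb$, which is the isometric circle of $T_i$. These endpoints occur in the counterclockwise order $P_1,Q_1,\dots,P_N,Q_N$.

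\medskip
\noindent\textbf{Notations.} Arcs of $\Sb$, such as $[A,B)$, run counterclockwise, and $[A,A)=\emptyset$. All distances are Euclidean.

\medskip
Choose a partition $\bar A=\{A_1,\dots,A_N\}$ with $A_i\in(P_i,Q_i)$, and let $I_i=[A_i,A_{i+1})$. The generalized Bowen-Series map $f=f_{\bar A}$ and its natural extension $F=F_{\bar A}$ are
\[
f(y)=T_iy,\qquad F(x,y)=(T_ix,T_iy)\qquad\text{for } y\in I_i.
\]
The limiting choice $A_i=P_i$ goes back to Bowen and Series \cite{BS}, and its rectangular invariant domain was found in \cite{AF}. The point $A_i$ has the \emph{short cycle property} if
\begin{equation}\label{eq:sc}
f(T_iA_i)=f(T_{i-1}A_i).
\end{equation}

\begin{thm}[Main Result; cf.\ {\cite[Theorem 1.3]{KU17}}]\label{main}
Suppose that \eqref{eq:sc} holds for all $i$. Then there is a set $\Omega=\Omega_{\bar A}\subset X$ such that:
\begin{enumerate}
\item $\Omega$ has finite rectangular structure, $F(\Omega)=\Omega$, and $F$ is a bijection of $\Omega$ with finitely many boundary segments removed.
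\item For all but countably many $y$, and all $x\ne y$, some iterate $F^n(x,y)$ lies in $\Omega$. In particular, almost every orbit enters $\Omega$ in finite time.
\item $\Omega$ is a global attractor: for every compact set $K\subset X$, the distance from $F^n(p)$ to $\Omega$ tends to $0$ uniformly in $p\in K$, and if $K\supset\Omega$, then
\[
\Omega=\bigcap_{n=0}^\infty F^n(K).
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:formula}
In \cite{KU17} the last formula is printed with $X$ in place of $K$. Read literally, that version is false, because $F(X)=X$. Indeed, $f$ is onto, and if $y=T_iy'$ with $y'\in I_i$, then $(x,y)=F(T_i^{-1}x,y')$. The starting points must therefore be kept away from $\Delta$. The intersection computed in \cite[\S6]{KU17} is the one in which $K$ is a particular trapping region. Part (3) allows every compact $K\supset\Omega$, and these sets exhaust $X$.
\end{rem}

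The set $\Omega$ and the check of part (1) by rectangles are due to Katok and Ugarcovici \cite[\S4]{KU17}; we include the check in full. What is new is the proof of (2) and (3), which in \cite{KU17} occupies Sections 5 and 6 and a trigonometric appendix. There, points are followed case by case into a trapping region and then into $\Omega$. Here we compare $(x,y)$ with a point of $\Omega$ on the same horizontal circle. The two orbits approach each other exponentially fast, which gives (3). An orbit that stays outside $\Omega$ must then shadow the vertical sides of $\Omega$, and this forces $y$ to be eventually periodic, which gives (2).

Contraction along fibers is a familiar tool. Arnoux and Schmidt \cite{AS}, for example, use it to construct natural extensions of continued fraction maps. Later work on these boundary maps includes the coding of geodesics by means of Theorem~\ref{main} \cite{AK}, bijectivity domains for $A_i\in\{P_i,Q_i\}$ \cite{Ab}, and attractors for groups with cusps \cite{AKU}. We use no result of \cite{KU17} or of these papers in proving Theorem~\ref{main}.

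\subsection*{Organization of the paper}
Section~\ref{s:cycle} locates the images of the partition points. Section~\ref{s:domain} defines $\Omega$ and proves part (1). Section~\ref{s:reduction} proves parts (2) and (3).

\section{The short cycle property}\label{s:cycle}

We begin with a standard description of the generators (see \cite[Theorem 3.4]{AF}).

\begin{lem}\label{lem:table}
With $s=\sigma(i)$, the map $T_i$ acts as follows:
\[
\begin{array}{c|cccccc}
z&P_{i-1}&P_i&Q_i&P_{i+1}&Q_{i+1}&Q_{i+2}\\ \hline
T_iz&P_{s+1}&Q_{s+1}&Q_{s+2}&P_{s-1}&P_s&Q_s
\end{array}
\]
\end{lem}

\begin{proof}
Since $T_i$ sends $V_i,V_{i+1}$ to $V_{s+1},V_s$, it sends $P_i,Q_{i+1}$ to $Q_{s+1},P_s$. It also sends the perpendiculars $P_{i-1}Q_i$ and $P_{i+1}Q_{i+2}$ at the ends of side $i$ to the perpendiculars $P_{s+1}Q_{s+2}$ and $P_{s-1}Q_s$, respectively. The endpoints $Q_i$ and $P_{i+1}$ lie in $(P_i,Q_{i+1})$, so they go to the endpoints lying in $(Q_{s+1},P_s)$, namely $Q_{s+2}$ and $P_{s-1}$.
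\end{proof}

Define $B_{\sigma(i)+1}=T_iA_i$ and $C_{\sigma(i)-1}=T_iA_{i+1}$. By Lemma~\ref{lem:table},
\begin{equation}\label{eq:BC}
B_i\in(Q_i,Q_{i+1}),\qquad C_i\in(P_i,P_{i+1})\qquad\text{for all } i.
\end{equation}

\begin{lem}\label{lem:short}
For each $j$, with $k=\sigma(j-1)$ and $m=\sigma(j)$, we have
\[
T_kB_k=T_mC_m=:E_j.
\]
If every partition point satisfies \eqref{eq:sc}, then $B_i,C_i\in I_i$ for all $i$.
\end{lem}

\begin{proof}
Put $i=j+N/2$. The definition of $\sigma$ gives $\sigma(l\pm1)=\sigma(l)\mp1+N/2$ for all $l$, so
\[
\sigma(k-1)=i,\quad \sigma(k+1)=i-2,\quad \sigma(m-1)=i+1,\quad \sigma(m+1)=i-1.
\]
Thus $B_k=T_iA_i$ and $C_m=T_{i-1}A_i$. The last relation in \eqref{eq:rel} reads $T_{m+1}T_jT_kT_i=\mathrm{Id}$, that is, $T_kT_i=T_mT_{i-1}$. Applying it to $A_i$ proves the first claim.

By \eqref{eq:BC} and Lemma~\ref{lem:table}:
\begin{enumerate}
\item[(a)] if $B_k\notin I_k$, then $B_k\in[A_{k+1},Q_{k+1})$, so
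\[
E_j=T_kB_k\in(P_{j-2},P_{j-1}),\qquad f(B_k)=T_{k+1}B_k\in(Q_{i-1},Q_i);
\]
\item[(b)] if $C_m\notin I_m$, then $C_m\in(P_m,A_m)$, so
\[
E_j=T_mC_m\in(Q_{j+1},Q_{j+2}),\qquad f(C_m)=T_{m-1}C_m\in(P_i,P_{i+1}).
\]
\end{enumerate}
These cases place $E_j$ in disjoint arcs, so at most one occurs. If one occurs, then one of the points $f(B_k)$, $f(C_m)$ equals $E_j$, and the other does not: since $N/2\ge6$, the two arcs displayed in that case are disjoint. This contradicts \eqref{eq:sc}. Hence $B_k\in I_k$ and $C_m\in I_m$, and both $k$ and $m$ run through all indices as $j$ does.
\end{proof}

\begin{rem}
In \cite[\S3]{KU17} the right side of \eqref{eq:sc} is evaluated as a left limit. This only moves the possibility $C_m=A_m$ into case (b), so the lemma holds under either convention.

The proof also shows that \eqref{eq:sc} holds for a nonempty open set of partitions. As $A_i$ runs through $(P_i,Q_i)$, the point $E_j$ runs through $T_k(Q_k,Q_{k+1})=(Q_{j+1},P_{j-1})$. When $E_j\in(Q_{j+2},P_{j-2})$, neither (a) nor (b) occurs, and $f(B_k)=E_j=f(C_m)$.
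\end{rem}

\section{Construction of $\Omega_{\bar A}$}\label{s:domain}

From now on all partition points satisfy \eqref{eq:sc}, so $B_i,C_i\in I_i$. For $y\in I_i$ let $W(y)=[a(y),b(y)]$, where
\[
a(y)=\begin{cases}Q_{i+1},& y\in[A_i,C_i),\\ Q_{i+2},& y\in[C_i,A_{i+1}),\end{cases}
\qquad
b(y)=\begin{cases}P_{i-1},& y\in[A_i,B_i),\\ P_i,& y\in[B_i,A_{i+1}).\end{cases}
\]
Define
\[
\Omega=\{(x,y)\mid x\in W(y)\},\qquad \Omega'=\{(x,y)\mid x\in[a(y),b(y))\}.
\]
Since $a=Q_{i+2}$ on $[C_i,C_{i+1})$ and $b=P_i$ on $[B_i,B_{i+1})$, the set $\Omega$ has finite rectangular structure. It differs from $\Omega'$ by $N$ vertical segments. Part (1) of Theorem~\ref{main} therefore follows from the next statement.

\begin{prop}\label{prop:bij}
$F$ maps $\Omega'$ bijectively onto itself, and $F(\Omega)=\Omega$.
\end{prop}

\begin{proof}
A point $(x,y)$ with $x\in[Q_j,P_{j+1})$ lies outside $\Omega'$ exactly when $y$ is in $[C_{j-1},A_j)$, $I_j$ or $[A_{j+1},B_{j+1})$. For $x\in[P_j,Q_j)$ the corresponding list is $[C_{j-2},A_{j-1})$, $I_{j-1}$, $I_j$, $[A_{j+1},B_{j+1})$. Hence $\Omega'$ is the disjoint union, over all $j$, of the columns
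\begin{equation}\label{eq:columns}
[Q_j,P_{j+1})\times[B_{j+1},C_{j-1})\quad\text{and}\quad [P_j,Q_j)\times[B_{j+1},C_{j-2}).
\end{equation}
On the other hand, the part of $\Omega'$ with $y\in I_i$ consists of three disjoint rectangles. By Lemmas~\ref{lem:table} and~\ref{lem:short}, $F$ maps them bijectively as follows, where $s=\sigma(i)$:
\begin{align*}
[Q_{i+2},P_{i-1})\times[A_i,A_{i+1})&\longrightarrow[Q_s,P_{s+1})\times[B_{s+1},C_{s-1}),\\
[Q_{i+1},Q_{i+2})\times[A_i,C_i)&\longrightarrow[P_s,Q_s)\times[B_{s+1},E_s),\\
[P_{i-1},P_i)\times[B_i,A_{i+1})&\longrightarrow[P_{s+1},Q_{s+1})\times[E_{s+1},C_{s-1}).
\end{align*}
The first line produces each column of the first kind exactly once. Over $[P_j,Q_j)$, the other two lines produce the arcs
\[
[B_{j+1},E_j)\subset T_m(P_m,P_{m+1})\quad\text{and}\quad [E_j,C_{j-2})\subset T_k(Q_k,Q_{k+1}),
\]
with $k,m$ as in Lemma~\ref{lem:short}. Both containing arcs equal $(Q_{j+1},P_{j-1})$. So the two pieces fit together at $E_j$ without overlap and form $[B_{j+1},C_{j-2})$. The images thus partition \eqref{eq:columns}. Taking closures within each horizontal circle gives $F(\Omega)=\Omega$.
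\end{proof}

\section{Reduction theory}\label{s:reduction}

The closed arc $[A_i,A_{i+1}]$ lies strictly inside the isometric circle of $T_i$, and it is disjoint from $[Q_{i+1},P_i]$. Hence there are constants $\lambda>1$ and $c>0$ such that $|T_i'|\ge\lambda$ on $I_i$ for all $i$, and $|x-y|\ge c$ on $\Omega$. Every M\"obius transformation $\g$ satisfies
\begin{equation}\label{eq:mob}
|\g u-\g v|^2=|\g'(u)|\,|\g'(v)|\,|u-v|^2.
\end{equation}
For $(x,y)\in X$ write $(x_n,y_n)=F^n(x,y)$, and define $i_n$ by $y_n\in I_{i_n}$.

\begin{lem}\label{lem:contract}
For all $(x,y)\in X$ and $n\ge0$,
\[
\dist\bigl(x_n,W(y_n)\bigr)\le\frac{8}{c\,\lambda^n\,|x-y|}.
\]
\end{lem}

\begin{proof}
Let $\g=T_{i_{n-1}}\cdots T_{i_0}$, so that $x_n=\g x$ and $|\g'(y)|\ge\lambda^n$. Take any $u\in W(y)$. Then $\g u\in W(y_n)$ because $F(\Omega)=\Omega$. Applying \eqref{eq:mob} to the three pairs formed from $x,u,y$ gives
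\[
|\g x-\g u|=\frac{|\g x-\g y|\,|\g u-\g y|\,|x-u|}{|\g'(y)|\,|u-y|\,|x-y|}.
\]
Each factor in the numerator is at most $2$, and $|u-y|\ge c$.
\end{proof}

The orbits that never reach $\Omega$ are described by a union of $2N$ horizontal segments,
\[
Z=\bigcup_{i=1}^N\Bigl((P_{i-1},Q_i)\times\{Q_i\}\Bigr)\cup\Bigl((P_{i+1},Q_{i+2})\times\{P_{i+1}\}\Bigr).
\]
The first family corresponds to the exceptional segments of \cite[\S6]{KU17}. The second is its mirror image and is not listed there.

\begin{prop}\label{prop:entry}
A forward orbit of $F$ in $X$ misses $\Omega$ if and only if it meets $Z$.
\end{prop}

\begin{proof}
Suppose that $x_n\notin W(y_n)$ for all $n$, and let $e_n$ be an endpoint of $W(y_n)$ nearest to $x_n$. Then $|x_n-e_n|\to0$ by Lemma~\ref{lem:contract}. Since $T_{i_n}x_n=x_{n+1}$ and the finitely many maps $T_i$ are Lipschitz on $\Sb$, we get $|T_{i_n}e_n-e_{n+1}|\to0$. This expression takes only finitely many values. After discarding an initial part of the orbit, we therefore have
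\[
T_{i_n}e_n=e_{n+1}\qquad\text{for all } n.
\]
The map $T_{i_n}$ sends $W(y_n)$ into $W(y_{n+1})$ and preserves orientation, so it cannot send one end of the first arc to the opposite end of the second. Thus either $e_n=b(y_n)$ for all $n$, or $e_n=a(y_n)$ for all $n$.

\smallskip
\noindent\textbf{Case I: $e_n=b(y_n)$.} Here $e_n\in\{P_{i_n-1},P_{i_n}\}$. As $T_iP_i=Q_{\sigma(i)+1}$ is not a value of $b$, we must have $e_n=P_{i_n-1}$ for all $n$. Lemma~\ref{lem:table} now gives $i_{n+1}=\sigma(i_n)+2$, and hence $T_{i_n}Q_{i_n}=Q_{i_{n+1}}$. Both $y_n$ and $Q_{i_n}$ lie in $I_{i_n}$, so by \eqref{eq:mob}
\[
|y_{n+1}-Q_{i_{n+1}}|\ge\lambda\,|y_n-Q_{i_n}|.
\]
These distances are bounded, so they all vanish: $y_n=Q_{i_n}$. For large $n$ the point $x_n$ lies just beyond the end $P_{i_n-1}$ of $W(y_n)$, and so $(x_n,y_n)\in Z$.

\smallskip
\noindent\textbf{Case II: $e_n=a(y_n)$.} As $T_iQ_{i+1}=P_{\sigma(i)}$ is not a value of $a$, we have $e_n=Q_{i_n+2}$ for all $n$. Then $i_{n+1}=\sigma(i_n)-2$ and $T_{i_n}P_{i_n+1}=P_{i_{n+1}+1}$. Since $P_{i_n+1}\in I_{i_n}$, the same expansion argument gives $y_n=P_{i_n+1}$. For large $n$ the point $x_n$ lies just before $Q_{i_n+2}$, and again $(x_n,y_n)\in Z$.

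\smallskip
Conversely, Lemma~\ref{lem:table} gives $F(Z)\subset Z$. By \eqref{eq:BC} we have $b(Q_i)=P_{i-1}$ and $a(P_{i+1})=Q_{i+2}$, so $Z\cap\Omega=\emptyset$. No orbit can meet two disjoint forward invariant sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) was proved in Section~\ref{s:domain}. If the orbit of $(x,y)$ misses $\Omega$, then by Proposition~\ref{prop:entry} the point $y$ belongs to the countable set $\G\cdot\{P_1,Q_1,\dots,P_N,Q_N\}$. This proves (2).

For (3), choose $\delta>0$ with $|x-y|\ge\delta$ on $K$. By Lemma~\ref{lem:contract}, every $(x,y)\in F^n(K)$ satisfies
\[
\dist\bigl(x,W(y)\bigr)\le\frac{8}{c\,\delta\,\lambda^n}.
\]
This is the asserted uniform convergence. Since $W(y)$ is closed, it also gives $\bigcap_nF^n(K)\subset\Omega$. If $K\supset\Omega$, the opposite inclusion follows from $F(\Omega)=\Omega$.
\end{proof}

\begin{rem}\label{rem:general}
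An arbitrary surface group of genus $g$ is reduced to the regular case as in \cite{KU19}. By the Fenchel-Nielsen theorem (see \cite[Appendix A]{AF} and \cite[\S1]{AK}), there is an orientation-preserving homeomorphism $h$ of $\Sb$ with the following property: the group has a fundamental $N$-gon whose sides lie on the geodesics $h(P_i)h(Q_{i+1})$ and are paired by the maps $hT_ih^{-1}$. The map $h\times h$ conjugates the corresponding natural extensions, and it preserves \eqref{eq:sc} and each assertion of Theorem~\ref{main}. Although $h$ need not be absolutely continuous, ``almost every'' is preserved too, because the exceptional values of $y$ form a countable set.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ab} A. Abrams, \emph{Extremal parameters and their duals for boundary maps associated to Fuchsian groups}, Illinois J. Math. \textbf{65} (2021); arXiv:2001.11943.

\bibitem{AK} A. Abrams, S. Katok, \emph{Adler and Flatto revisited: cross-sections for geodesic flow on compact surfaces of constant negative curvature}, Studia Math. \textbf{246} (2019), 167--202; arXiv:1710.07618.

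\bibitem{AKU} A. Abrams, S. Katok, I. Ugarcovici, \emph{Reduction theory for Fuchsian groups with cusps}, arXiv:2507.16958.

\bibitem{AF} R. Adler, L. Flatto, \emph{Geodesic flows, interval maps, and symbolic dynamics}, Bull. Amer. Math. Soc. \textbf{25} (1991), 229--334.

\bibitem{AS} P. Arnoux, T. A. Schmidt, \emph{Natural extensions and Gauss measures for piecewise homographic continued fractions}, Bull. Soc. Math. France \textbf{147} (2019), 515--544.

\bibitem{BS} R. Bowen, C. Series, \emph{Markov maps associated with Fuchsian groups}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{50} (1979), 153--170.

\bibitem{KU10} S. Katok, I. Ugarcovici, \emph{Structure of attractors for $(a,b)$-continued fraction transformations}, J. Mod. Dyn. \textbf{4} (2010), 637--691.

\bibitem{KU17} S. Katok, I. Ugarcovici, \emph{Structure of attractors for boundary maps associated to Fuchsian groups}, Geom. Dedicata \textbf{191} (2017), 171--198. References are to the version arXiv:1610.00167.

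\bibitem{KU19} S. Katok, I. Ugarcovici, \emph{Correction to: Structure of attractors for boundary maps associated to Fuchsian groups}, Geom. Dedicata \textbf{198} (2019), 189--191.

\end{thebibliography}
\end{document}
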